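\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\gw}{\omega}
\newcommand{\eps}{\varepsilon}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\pal}{\mathrm{Pal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Coloring symmetric pairs\footnote{2020 AMS subject classification 26A15, 05C15, 05D10, 54E52.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
There is no uniformly antisymmetric function with finite range: for every coloring of the real line with finitely many colors, some point is the midpoint of arbitrarily short monochromatic pairs. This solves a problem of Ciesielski and Larson from 1993. The conclusion fails for some arbitrarily small real analytic perturbations of the midpoint operation.
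\end{abstract}

\section{Introduction}

A function $f\colon\mathbb{R}\to\mathbb{R}$ is \emph{uniformly antisymmetric} if for every real $x$ there is a number $g(x)>0$ such that $|f(x+h)-f(x-h)|\geq g(x)$ whenever $0<h<g(x)$. The question whether such functions exist goes back to Evans and Larson in 1984 and to Kostyrko; see \cite{ks:antisymmetric}. Kostyrko \cite{kostyrko:set} ruled out functions with two values. Ciesielski and Larson \cite{cl:antisymmetric} constructed an example with range in $\gw$, and asked in their Problem 1 whether the range can be (a) finite, or (b) bounded. The problem reappears in Thomson's monograph \cite{thomson:book} and in the survey \cite[Problem 2]{c:survey}. Ciesielski and Shelah \cite{cs:bounded} answered (b) in the affirmative.

Part (a) has remained open. The best result so far is that of Ciesielski \cite{c:range}, who excluded three values. He found a clique of size four in the graph $G(g)$ connecting $x-h$ with $x+h$ for all $x$ and all $0<h<g(x)$. Later he showed that under the Continuum Hypothesis the graph $G(g)$ need not contain a clique of size five \cite{c:k5}, so cliques cannot exclude four values. Komj{\'a}th and Shelah \cite{ks:antisymmetric} proved that for every finite coloring of $\mathbb{R}$ some point is the midpoint of infinitely many monochromatic pairs, with no control over their length. They also showed that every countable set of reals carries a uniformly antisymmetric function with two values. In this paper, I settle part (a).

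\begin{theorem}
\label{maintheorem}
There is no uniformly antisymmetric function with finite range. In fact, if $f$ is a function on $\mathbb{R}$ with finite range, then the set of those $x$ for which $f(x+h)=f(x-h)$ holds for arbitrarily small $h>0$ is non-meager in every interval and has full outer Lebesgue measure.
\end{theorem}

\noindent In particular, the chromatic number of $G(g)$ is infinite for every positive function $g$. No regularity of $f$ and no additional axioms are assumed. The set in Theorem~\ref{maintheorem} need not contain a perfect subset (Example~\ref{hamelexample}). For functions with infinite range it can be an arbitrary set of reals \cite{szyszkowski:points}; for functions with two values it was studied in \cite{cmn:weakly}.

The triple $x-h, x, x+h$ is a degenerate isosceles triangle, and the proof applies to triangles of any shape. For example, in every finite coloring of the plane some point is a vertex of arbitrarily small equilateral triangles whose other two vertices have the same color. There are also versions for abelian Polish groups and for non-meager or non-null rational subspaces of $\mathbb{R}$ (Corollary~\ref{groupcorollary}). The algebraic structure, however, cannot be dispensed with. Call a function $m\colon\mathbb{R}^2\to\mathbb{R}$ a \emph{mean} if it is continuous, symmetric, strictly increasing in each variable, and $m(a, a)=a$ holds for all $a$.

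\begin{theorem}
\label{meantheorem}
For every $\eta>0$ there are a real analytic mean $m$, uniformly within $\eta$ of the arithmetic mean, and a coloring $f\colon\mathbb{R}\to 3$ with the following property. For every real $x$ there is at most one pair $a<b$ such that $m(a, b)=x$ and $f(a)=f(b)$.
\end{theorem}

\noindent Two gaps remain between the present results and the known constructions. The first concerns the range of the function, in view of \cite{cs:bounded}.

\begin{question}
Is there a uniformly antisymmetric function whose range is included in a countable compact set?
\end{question}

\noindent The second concerns its domain, in view of \cite{ks:antisymmetric}. By Corollary~\ref{groupcorollary}, an example would have to be both meager and null.

\begin{question}
Can an uncountable $\mathbb{Q}$-linear subspace of $\mathbb{R}$ carry a uniformly antisymmetric function with finite range?
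\end{question}

\noindent The device of duplication is taken from Zapletal \cite{z:equilateral}. He separates the coloring problems for equilateral and isosceles triangles in ZF+DC by asking what information the faces of a generic triangle have in common, and he computes this information by duplicating vertices. Ask the same question about isosceles triangles on the line. Duplicate such a triangle over one of its endpoints $a$, obtaining a Cohen-generic fan of points $b_i$ and $x_i=(a+b_i)/2$ for $i\in n$. The differences $u_i=b_i-b_0=2(x_i-x_0)$ for $0<i<n$, together with $b_0$ and $x_0$, are linear coordinates on the space of fans. By the product forcing theorem,
$$V[b_i\colon i\in n]\cap V[x_i\colon i\in n]=V[u_i\colon 0<i<n],$$
and the points $b_0, x_0$ are mutually generic over this intersection. Similarly, the proof fixes the shared differences first. After that, the colors of the points $b_i$ depend only on $b_0$, the numbers $g(x_i)$ depend only on $x_0$, and the two can be stabilized separately. Moreover, both $b_i=b_0+u_i$ and $a=2x_0-b_0$ are translates of a generic point. I arrange that the points $b_i$ use up all colors available to such translates, which leaves no color for $a$. This last step is reminiscent of color focusing in the usual proof of van der Waerden's theorem. As the coloring is arbitrary, non-meager sets take the place of generic points, and the final proof uses neither forcing nor any theorem of \cite{z:equilateral}.

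Section~\ref{trianglesection} sets up a common framework for measure and category, and introduces the coordinates in Proposition~\ref{coordinateproposition}. Section~\ref{posetsection} builds the fan by means of a poset, with the duplication step in Proposition~\ref{duplicationproposition}. Theorem~\ref{maintheorem} and its variations are derived in Section~\ref{resultsection}, and Theorem~\ref{meantheorem} is proved in Section~\ref{meansection}. The base theory is ZFC, and a natural number $n$ is identified with the set $\{0, \dots, n-1\}$.

\section{Triangles and category}
\label{trianglesection}

The argument involves a metric, which measures the size of triangles, and a possibly finer topology, which says which sets are negligible.

\begin{definition}
\label{framedefinition}
Let $X$ be an abelian group with a translation invariant metric $d$ and an endomorphism $\gl$. A map from $X$ to $X$ is \emph{affine} if it is of the form $s\mapsto \pi(\gl)s+w$ where $\pi$ is a polynomial with integer coefficients and $w\in X$. A topology $\mathcal{T}$ on $X$ is \emph{admissible} if

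\begin{enumerate}
\item $\mathcal{T}$ includes the metric topology and has no isolated points;
\item all affine maps are $\mathcal{T}$-continuous;
\item $1-\gl$ is a $\mathcal{T}$-homeomorphism of $X$ onto $X$.
\end{enumerate}
\end{definition}

\noindent For the first sentence of Theorem~\ref{maintheorem} it is enough to consider $X=\mathbb{R}$, $\gl=-1$, and the Euclidean topology. For the statement about measure, recall that the \emph{density topology} on $\mathbb{R}$ or $\mathbb{C}$ consists of the Lebesgue measurable sets which have density one at each of their points. Say that a subset $Y$ of a topological space is \emph{thick} in an open set $O$ if $Y\cap O'$ is non-meager for every nonempty open set $O'\subseteq O$. I need two classical results.

\begin{fact}
\label{categoryfact}
\leavevmode
\begin{enumerate}
\item \textnormal{(Banach category theorem, \cite[Theorem 8.29]{kechris:book})} In any topological space, if $O$ is open and $Y\cap O$ is non-meager, then $Y$ is thick in some nonempty open subset of $O$.
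\item \textnormal{\cite[Chapter 22]{oxtoby:book}} The meager sets of the density topology are exactly the Lebesgue null sets.
\end{enumerate}
\end{fact}

\begin{example}
\label{densityexample}
Let $X$ be $\mathbb{R}$ or $\mathbb{C}$ with the usual metric, and let $\gl$ be the multiplication by a scalar different from $1$. Every affine map is either constant or a similarity, and similarities preserve density points. Thus, both the Euclidean topology and the density topology are admissible. In both, every nonempty open set is non-meager.
\end{example}

\noindent Until the end of Section~\ref{posetsection}, fix $X, d, \gl$ and an admissible topology $\mathcal{T}$. All topological terms refer to $\mathcal{T}$, while diameters refer to $d$. Singletons are nowhere dense by Definition~\ref{framedefinition}(1).

\begin{definition}
\label{epsdefinition}
A \emph{triangle} is a triple $\langle x, a, b\rangle\in X^3$ such that $a\neq b$ and $a-x=\gl(b-x)$. For a function $f$ on $X$ and a point $x\in X$, let
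$$\eps(f, x)=\inf\{d(a, b)\colon\langle x, a, b\rangle\text{ is a triangle and }f(a)=f(b)\},$$
where the infimum of the empty set is $\infty$. Write $\sym(f)=\{x\in X\colon\eps(f, x)=0\}$.
\end{definition}

\noindent The next proposition is the algebraic form of the computation in the introduction. It parametrizes triangles by three coordinates $s, t, u$ so that each vertex depends on only two of them. Changing $u$ duplicates the triangle over the vertex $a$, and $u$ is exactly the coordinate shared by the other two vertices. The constant $w$ will be specified in Section~\ref{posetsection}.

\begin{proposition}
\label{coordinateproposition}
Let $w\in X$. For $s, t, u\in X$ write
$$a(s, t)=t+\gl s+w,\qquad b(s, u)=s+u,\qquad x(t, u)=(1-\gl)^{-1}(t+w-\gl u),$$
and $\theta_u(s)=(1-\gl)s+u-w$. Then

\begin{enumerate}
\item for each $u$, the maps $\theta_u$ and $t\mapsto x(t, u)$ are homeomorphisms of $X$;
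\item $a(s, t)-b(s, u)=t-\theta_u(s)$;
\item if $t\neq\theta_u(s)$, then $\langle x(t, u), a(s, t), b(s, u)\rangle$ is a triangle;
\item if $t=\theta_u(s)$, then $x(t, u)=a(s, t)=s+u$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps in (1) are compositions of translations with $1-\gl$ or its inverse. Item (2) is a direct substitution. Omitting the arguments, $a-\gl b=t+w-\gl u=(1-\gl)x$, which is to say that $a-x=\gl(b-x)$. Together with (2), this proves (3). If $t=\theta_u(s)$, then $a=b$ by (2). Thus $(1-\gl)x=(1-\gl)b$, and (4) follows.
\end{proof}

\noindent Addition is not jointly continuous in the density topology. For this reason, the following sets replace the open subsets of $X^2$.

\begin{definition}
A set $\Omega\subseteq X^2$ is a \emph{region} if the set $\{s\in X\colon\langle\ga(s), \gb(s)\rangle\in\Omega\}$ is open for all affine maps $\ga, \gb$. For $u\in X$, write $\Omega_u$ for the open set $\{s\in X\colon\langle s, s+u\rangle\in\Omega\}$.
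\end{definition}

\begin{proposition}
\label{regionproposition}
Let $w\in X$ and define $\Theta\colon X^2\to X^2$ by $\Theta(s, b)=\langle b-\gl s-w, b\rangle$.

\begin{enumerate}
\item If $O\subseteq X$ is open, then $O\times X$ and $X\times O$ are regions;
\item the intersection of two regions is a region;
\item the $\Theta$-preimage of a region is a region.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) follows from the continuity of affine maps, and (2) is clear. For (3), if $\ga$ and $\gb$ are affine, then so are both coordinates of the map $s\mapsto\Theta(\ga(s), \gb(s))$.
\end{proof}

\noindent The two propositions are connected by the identity $\Theta(s, s+u)=\langle\theta_u(s), s+u\rangle$.

\section{The duplication poset}
\label{posetsection}

Fix a function $f$ on $X$ with finite range and a non-meager open set $U\subseteq X$. The values of $f$ are called colors. I begin by isolating the colors which the fan has to use up.

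\begin{definition}
Let $Y\subseteq X$ be a set and $\Omega\subseteq X\times U$ be a region. The \emph{palette} $\pal(Y, \Omega)$ is the set of all colors $c$ for which there is $u\in X$ such that the set $\{s\in Y\cap\Omega_u\colon f(s+u)=c\}$ is non-meager.
\end{definition}

\begin{proposition}
\label{paletteproposition}
There are a set $Y\subseteq X$ and a region $\Omega\subseteq X\times U$ such that $\pal(Y, \Omega)$ is nonempty and the following holds. If $Y'\subseteq Y$ is a set, $\Omega'\subseteq\Omega$ is a region, and $Y'\cap\Omega'_u$ is non-meager for some $u\in X$, then $\pal(Y', \Omega')=\pal(Y, \Omega)$.
\end{proposition}

\begin{proof}
As there are finitely many colors, $\pal(Y', \Omega')$ is nonempty if and only if $Y'\cap\Omega'_u$ is non-meager for some $u$. In particular, $u=0$ shows that $\pal(X, X\times U)$ is nonempty. Choose a pair $Y, \Omega$ whose palette is nonempty and has the smallest possible size. This pair works, since $Y'\subseteq Y$ and $\Omega'\subseteq\Omega$ imply $\pal(Y', \Omega')\subseteq\pal(Y, \Omega)$.
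\end{proof}

\noindent Fix such $Y$ and $\Omega$, and write $S=\pal(Y, \Omega)$. Choose $u_0\in X$ such that $Y\cap\Omega_{u_0}$ is non-meager. By Fact~\ref{categoryfact}(1), $Y$ is thick in some nonempty open set $O_0\subseteq\Omega_{u_0}$. Choose a point $s_0\in O_0$ and put
$$w=u_0-\gl s_0.$$
From now on, the maps of Propositions~\ref{coordinateproposition} and~\ref{regionproposition} are formed with this value of $w$. It is chosen so that $\theta_{u_0}(s_0)=s_0$.

\begin{definition}
\label{posetdefinition}
The \emph{duplication poset} $P$ consists of all quadruples $p=\langle u_p, O_p, Y_p, Z_p\rangle$ such that

\begin{enumerate}
\item $u_p\in X$, $O_p\subseteq X$ is a nonempty open set, and $Y_p, Z_p$ are subsets of $Y$;
\item $Y_p$ is thick in $O_p$, and $Z_p$ is thick in $\theta_{u_p}[O_p]$;
\item for every $s\in O_p$, both $\langle s, s+u_p\rangle$ and $\langle\theta_{u_p}(s), s+u_p\rangle$ belong to $\Omega$.
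\end{enumerate}

\noindent It is preordered by $q\leq p$ if $Y_q\subseteq Y_p$ and $Z_q\subseteq Z_p$.
\end{definition}

\noindent The sets $Y_p$ and $Z_p$ hold the remaining candidates for the coordinates $s$ and $t$ respectively. The element $u_p$ witnesses that these candidates can still form very small triangles. It may be replaced when the condition is strengthened.

\begin{proposition}
\label{nonemptyproposition}
The poset $P$ is nonempty.
\end{proposition}

\begin{proof}
Let $O$ be the set of all $s\in O_0$ such that $\theta_{u_0}(s)\in O_0$ and $\langle\theta_{u_0}(s), s+u_0\rangle\in\Omega$. This set is open since $\Omega$ is a region. It contains $s_0$, since $\theta_{u_0}(s_0)=s_0\in O_0\subseteq\Omega_{u_0}$. Both $O$ and $\theta_{u_0}[O]$ are open subsets of $O_0$, so $Y$ is thick in them. Thus, $\langle u_0, O, Y, Y\rangle\in P$.
\end{proof}

\begin{definition}
A condition $p\in P$ \emph{omits} a color $c$ if for every $s\in Y_p$ there is at most one $t\in Z_p$ such that $f(a(s, t))=c$.
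\end{definition}

\noindent If $p$ omits $c$, then so does every condition $q\leq p$. The vertex $a(s, t)$ is a translate of the point $t\in Y$, and this limits the colors which can be omitted.

\begin{proposition}
\label{lastcolorproposition}
No condition omits all colors in $S$.
\end{proposition}

\begin{proof}
Let $p\in P$. Pick a point $s\in Y_p\cap O_p$ and let $v=\gl s+w$, so that $a(s, t)=t+v$ for all $t\in X$. The point $t_0=\theta_{u_p}(s)$ satisfies $t_0+v=s+u_p$. By Definition~\ref{posetdefinition}(3), $\langle t_0, t_0+v\rangle\in\Omega$. Therefore, the open set $\Omega_v\cap\theta_{u_p}[O_p]$ contains $t_0$, and in particular it is nonempty. By Definition~\ref{posetdefinition}(2), the set $Z_p\cap\Omega_v$ is non-meager.

It follows that there is a color $c$ such that the set $\{t\in Z_p\cap\Omega_v\colon f(t+v)=c\}$ is non-meager. Since $Z_p\subseteq Y$, the color $c$ belongs to $S$. Since a non-meager set has more than one element, the point $s$ shows that $p$ does not omit $c$.
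\end{proof}

\noindent The following proposition adds one triangle to the fan. The shared coordinate is selected first, together with the color of the vertex $b$. Next, the value of $\eps$ at the vertex $x$ is bounded from below, which restricts only the coordinate $t$. The triangle is made small at the very end.

\begin{proposition}
\label{duplicationproposition}
Suppose that $\sym(f)\cap U$ is meager. Then for every $p\in P$ and every $c\in S$, some condition $q\leq p$ omits $c$.
\end{proposition}

\begin{proof}
Write $N=\theta_{u_p}[O_p]$, and let
$$\Omega'=\Omega\cap\Theta^{-1}[\Omega\cap(N\times X)].$$
This is a region by Proposition~\ref{regionproposition}. For all $s, v\in X$, the statement $s\in\Omega'_v$ is equivalent to
\begin{equation}
\label{regionequation}
\langle s, s+v\rangle\in\Omega,\qquad\langle\theta_v(s), s+v\rangle\in\Omega,\qquad\text{and}\qquad\theta_v(s)\in N.
\end{equation}

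\begin{claim}
\label{colorclaim}
There are $v\in X$ and a nonempty open set $O_1\subseteq\Omega'_v$ such that the set $Y'=\{s\in Y_p\colon f(s+v)=c\}$ is thick in $O_1$.
\end{claim}

\begin{proof}
By (\ref{regionequation}) and Definition~\ref{posetdefinition}(3), $O_p\subseteq\Omega'_{u_p}$. Thus, the set $Y_p\cap\Omega'_{u_p}$ is non-meager, and $\pal(Y_p, \Omega')=S$ by Proposition~\ref{paletteproposition}. Let $v$ witness the membership of $c$ in this palette, and apply Fact~\ref{categoryfact}(1).
\end{proof}

\noindent Fix $v$, $O_1$ and $Y'$ as in the claim.

\begin{claim}
\label{gaugeclaim}
There are $\gd>0$ and a nonempty open set $O_2\subseteq\theta_v[O_1]$ such that $\diam(O_2)<\gd$ and the set $Z'=\{t\in Z_p\colon\eps(f, x(t, v))>\gd\}$ is thick in $O_2$.
\end{claim}

\begin{proof}
By (\ref{regionequation}), $\theta_v[O_1]$ is a nonempty open subset of $N$, so $Z_p\cap\theta_v[O_1]$ is non-meager. If $s\in O_1$ and $t=\theta_v(s)$, then $x(t, v)=s+v$ by Proposition~\ref{coordinateproposition}(4). This point belongs to $U$, as $\langle s, s+v\rangle\in\Omega\subseteq X\times U$. Thus, the homeomorphism $t\mapsto x(t, v)$ sends $\theta_v[O_1]$ into $U$.

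As $\sym(f)\cap U$ is meager, $\eps(f, x(t, v))>0$ holds for all $t\in\theta_v[O_1]$ outside of a meager set. Therefore, for some positive rational $\gd$ the corresponding set $Z'$ has non-meager intersection with $\theta_v[O_1]$. By Fact~\ref{categoryfact}(1), $Z'$ is thick in a nonempty open subset of $\theta_v[O_1]$. To obtain $O_2$, intersect this open set with a metric open ball of radius $\gd/3$ around one of its points.
\end{proof}

\noindent Fix $\gd$, $O_2$ and $Z'$ as in the claim, and put
$$u_q=v,\qquad O_q=\theta_v^{-1}[O_2],\qquad Y_q=Y'\cap O_q,\qquad Z_q=Z'\cap O_2.$$
The set $O_q$ is a nonempty open subset of $O_1$. Item (2) of Definition~\ref{posetdefinition} for $q$ follows from the two claims, and item (3) follows from $O_q\subseteq\Omega'_v$ and (\ref{regionequation}). Hence $q\in P$, and clearly $q\leq p$.

To see that $q$ omits $c$, let $s\in Y_q$, and let $t\in Z_q$ be any point other than $\theta_v(s)$. Write $a=a(s, t)$, $b=s+v$, and $x=x(t, v)$. By Proposition~\ref{coordinateproposition}(3), $\langle x, a, b\rangle$ is a triangle. Both $t$ and $\theta_v(s)$ belong to $O_2$, so Proposition~\ref{coordinateproposition}(2) and the invariance of the metric give
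$$d(a, b)=d(t, \theta_v(s))<\gd<\eps(f, x).$$
By Definition~\ref{epsdefinition}, $f(a)\neq f(b)$. Finally, $f(b)=c$ holds since $s\in Y'$.
\end{proof}

\section{The nonexistence result}
\label{resultsection}

All versions of Theorem~\ref{maintheorem} follow from a single statement.

\begin{theorem}
\label{generaltheorem}
Let $X$ be an abelian group with a translation invariant metric, an endomorphism $\gl$, and an admissible topology. For every function $f$ on $X$ with finite range and every non-meager open set $U\subseteq X$, the set $\sym(f)\cap U$ is non-meager.
\end{theorem}

\begin{proof}
Suppose that $\sym(f)\cap U$ is meager. Form the finite set $S$ and the poset $P$ as in Section~\ref{posetsection}. Start with a condition provided by Proposition~\ref{nonemptyproposition}, and strengthen it by Proposition~\ref{duplicationproposition} once for each color in $S$. The resulting condition omits all colors in $S$, contradicting Proposition~\ref{lastcolorproposition}.
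\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Let $X=\mathbb{R}$ and $\gl=-1$. The triangles are the triples $\langle x, x-h, x+h\rangle$ for $h\neq 0$, so $\sym(f)$ is the set described in the theorem. By Theorem~\ref{generaltheorem} applied to the Euclidean topology, it is non-meager in every interval. In particular, it is nonempty, and the definition of uniform antisymmetry fails at each of its points.

Now let $A\subseteq\mathbb{R}$ be a measurable set of positive measure, and let $U$ be the set of those points of $A$ at which $A$ has density one. By the Lebesgue density theorem, $U$ is open in the density topology and has positive measure. Theorem~\ref{generaltheorem} applied to the density topology and Fact~\ref{categoryfact}(2) show that $\sym(f)\cap U$ is not null. Thus, $\sym(f)$ has full outer measure.
\end{proof}

\begin{corollary}
\label{groupcorollary}
In each of the following cases, for every function $f$ on $X$ with finite range there are a point $x\in X$ and nonzero elements $h_n\in X$ converging to zero such that $f(x+h_n)=f(x+\gl h_n)$ for all $n\in\gw$:

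\begin{enumerate}
\item $X=\mathbb{C}$ and $\gl$ is a complex number different from $1$;
\item $X$ is a non-discrete abelian Polish group, and $\gl$ is a continuous endomorphism such that $1-\gl$ is a homeomorphism of $X$;
\item $X$ is a non-meager or non-null $\mathbb{Q}$-linear subspace of $\mathbb{R}$, and $\gl=-1$.
\end{enumerate}

\noindent In cases \textnormal{(1)} and \textnormal{(2)}, the set of such points $x$ is non-meager in every nonempty open set. In case \textnormal{(1)}, it also has full outer measure.
\end{corollary}

\begin{proof}
The triangles are the triples $\langle x, x+\gl h, x+h\rangle$ for $h\neq 0$. In all three cases, $h$ tends to zero if and only if $(1-\gl)h$ does. So, the set of points in question is $\sym(f)$. For (1), repeat the previous proof using Example~\ref{densityexample}. For (2), take any compatible invariant metric. The Polish topology is admissible, and its nonempty open sets are non-meager.

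For (3), equip $X$ with the usual metric. Use the relative Euclidean topology if $X$ is non-meager, and the relative density topology otherwise. Since $X$ is invariant under a dense group of translations, it is dense in the first case and of full outer measure in the second. In either case the topology has no isolated points, and it is admissible. A set meager in a subspace is meager in the ambient space, so $X$ is non-meager in itself. Apply Theorem~\ref{generaltheorem} with $U=X$.
\end{proof}

\noindent The choice $\gl=e^{i\pi/3}$ in (1) yields the statement about equilateral triangles in the introduction. To conclude the section, I show that the set in Theorem~\ref{maintheorem} need not be comeager in any interval, and need not have positive inner measure. The device of comparing coefficients in a Hamel basis is standard in this subject; see e.g.\ \cite{cs:bounded}.

\begin{example}
\label{hamelexample}
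Let $H\subset\mathbb{R}$ be a Burstin basis, that is, a Hamel basis which meets every perfect set. The \emph{support} of a real is the set of elements of $H$ which have nonzero coefficient in its expansion. Define a coloring $f$ with eight colors as follows. Zero has a color of its own. A real $rx$ with $x\in H$ and nonzero $r\in\mathbb{Q}$ is colored by the sign of $r-1$. A real with larger support is colored by the ordered pair of signs of its coefficients at the smallest and the largest element of the support.

Suppose that $x\in H$ and $a\neq b$ are reals with $a+b=2x$. Outside of $x$, they have the same support $E$ and opposite coefficients. If both supports are singletons, then $E$ must be empty, and the coefficients of $a$ and $b$ at $x$ lie on opposite sides of $1$. If both supports are larger, then $E$ is nonempty. In that case, either $x<\min(E)$ and $\max(E)$ is the largest element of both supports, or $x>\min(E)$ and $\min(E)$ is the smallest element of both. In all remaining cases, $a$ and $b$ receive colors of different kinds. Thus, $f(a)\neq f(b)$ always holds. It follows that $\sym(f)$ is disjoint from $H$ and has no perfect subset.
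\end{example}

\section{Nonlinear means}
\label{meansection}

Let each of the three coordinates in Proposition~\ref{coordinateproposition} range over a set of size $n$. This gives at least $n^3-n^2$ triangles on at most $3n^2$ points. Theorem~\ref{meantheorem} comes from the observation that a typical perturbation of the midpoint operation destroys all such dense configurations.

\begin{definition}
For a mean $m$, let $\Gamma_m$ be the hypergraph of all sets $\{a, m(a, b), b\}$ where $a<b$ are reals. The mean is \emph{sparse} if for every $n\in\gw$, every set of $n$ reals includes at most $n$ hyperedges of $\Gamma_m$.
\end{definition}

\noindent Since $a<m(a, b)<b$, each hyperedge determines its pair $a<b$. Sparseness is a predimension inequality of the kind known for generic analytic functions from the work of Zilber \cite{zilber:generic} and Wilkie \cite{wilkie:liouville}. The next two propositions together prove Theorem~\ref{meantheorem}.

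\begin{proposition}
If $m$ is a sparse mean, then there is a coloring $f\colon\mathbb{R}\to 3$ such that for every real $x$ there is at most one pair $a<b$ with $m(a, b)=x$ and $f(a)=f(b)$.
\end{proposition}

\begin{proof}
By sparseness, the union of any $k$ distinct hyperedges has at least $k$ elements. The marriage theorem for arbitrary families of finite sets \cite{hall:representatives} then provides an injection $\pi\colon\Gamma_m\to\mathbb{R}$ such that $\pi(e)\in e$ for every hyperedge $e$. Let $G$ be the graph connecting reals $a<b$ if $\pi(\{a, m(a, b), b\})$ is equal to $a$ or $b$.

The map $\pi$ assigns to each edge of $G$ one of its endpoints in an injective way. Thus, every nonempty finite subgraph of $G$ has at most as many edges as vertices, and so it has a vertex of degree at most two. By induction on their size, all finite subgraphs of $G$ are $3$-colorable. By the de Bruijn--Erd\H os compactness theorem \cite{be:colour}, $G$ has a proper coloring $f\colon\mathbb{R}\to 3$.

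If $a<b$, $m(a, b)=x$, and $f(a)=f(b)$, then $a$ and $b$ are not connected in $G$, and so $\pi(\{a, x, b\})=x$. As $\pi$ is an injection, there is at most one such pair for each $x$.
\end{proof}

\begin{proposition}
For every $\eta>0$ there is a sparse real analytic mean uniformly within $\eta$ of the arithmetic mean.
\end{proposition}

\begin{proof}
Let $D=\{z\in\mathbb{C}\colon|\mathrm{Im}(z)|<1\}$. Let $B$ be the real Banach space, under the supremum norm, of all bounded holomorphic functions on $D^2$ which are symmetric, real on $\mathbb{R}^2$, and zero on the diagonal. For $\phi\in B$ and $a, b\in\mathbb{R}$, write $m_\phi(a, b)=(a+b)/2+\phi(a, b)$. By the Cauchy estimates, both partial derivatives of $\phi$ are bounded by $\|\phi\|$ on $\mathbb{R}^2$. So, $m_\phi$ is a real analytic mean whenever $\|\phi\|<1/2$.

A \emph{pattern} consists of a number $n$ and triples $i_l<j_l<k_l$ of elements of $n$, for $l\in n+1$, such that the pairs $\langle i_l, k_l\rangle$ are pairwise distinct. Let $\Delta_n\subseteq\mathbb{R}^n$ be the open set of strictly increasing tuples. A tuple $y\in\Delta_n$ \emph{realizes} the pattern for $\phi$ if $m_\phi(y_{i_l}, y_{k_l})=y_{j_l}$ holds for all $l\in n+1$. If $m_\phi$ is a mean which is not sparse, then some pattern is realized for $\phi$.

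\begin{claim}
For each pattern, the set of all $\phi\in B$ for which it is realized is meager.
\end{claim}

\begin{proof}
Since $\Delta_n$ is second countable, it is enough to find for each $y^*\in\Delta_n$ a closed ball $C\subset\Delta_n$ around $y^*$ such that the set
$$F=\{\phi\in B\colon\text{some }y\in C\text{ realizes the pattern for }\phi\}$$
is nowhere dense.

For every real polynomial $\rho$ in two variables, the function
$$(z_0-z_1)^2e^{-z_0^2-z_1^2}\rho(z_0+z_1, z_0z_1)$$
belongs to $B$. An increasing pair of reals is determined by its sum and product. So, by polynomial interpolation there are functions $\psi_r\in B$ for $r\in n+1$ such that the square matrix $M(y)$ with entries $M(y)_{lr}=\psi_r(y_{i_l}, y_{k_l})$ is the identity matrix at $y=y^*$. Choose the ball $C$ so that $M(y)$ is invertible on a neighborhood of $C$.

The set $F$ is closed, as $C$ is compact. To see that its interior is empty, let $\phi\in B$ be arbitrary. For a vector $\tau\in\mathbb{R}^{n+1}$, the function $\phi+\sum_r\tau_r\psi_r$ belongs to $F$ exactly when
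$$\tau=M(y)^{-1}\langle y_{j_l}-m_\phi(y_{i_l}, y_{k_l})\colon l\in n+1\rangle$$
holds for some $y\in C$. These vectors $\tau$ form a smooth image of an $n$-dimensional ball, which is a null subset of $\mathbb{R}^{n+1}$. Hence there are arbitrarily small vectors $\tau$ for which $\phi+\sum_r\tau_r\psi_r\notin F$.
\end{proof}

\noindent There are only countably many patterns. By the Baire category theorem, there is $\phi\in B$ with $\|\phi\|<\min\{\eta, 1/2\}$ for which no pattern is realized. The mean $m_\phi$ is as required.
\end{proof}

\end{document}
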